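# Smaller higgledy-piggledy sets in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denaux, D'haeseleer and Van de Voorde proved that PG(5,q) contains seven planes in higgledy-piggledy arrangement. We prove that for $1\le k\le n-2$, $n\ge4$ and all sufficiently large $q$, the space PG(n,q) contains a higgledy-piggledy set of at most
$$(k+1)(n-k)+1-\gcd(k+1,n+1)$$
$k$-subspaces. This improves the general upper bound of Fancsali and Sziklai for every such $n$ and $k$. In PG(2k+1,q) it gives $k^2+k+1$ subspaces, and there $q\ge 2(k+1)^2$ suffices. We also improve their general lower bound.

## 1. Introduction

A set of $k$-subspaces of PG(n,q) is *higgledy-piggledy* if its union meets every $(n-k)$-subspace $\kappa$ in a set that spans $\kappa$. Put
$$r=k+1,\qquad s=n-k,\qquad N=r+s,$$
and let $h_q(r,s)$ be the least size of such a set. The nontrivial cases are $r,s\ge2$.

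From now on dimensions are vector dimensions, except for subspaces of a space written PG(n,q). A *transversal* of a family of $r$-subspaces of $\mathbb F_q^N$ is an $s$-subspace that meets every member nontrivially. We use the following criterion.

**Criterion** ([7, Theorem 4 and Proposition 5]). *A family with no transversal is higgledy-piggledy. The converse holds for families of at most $q$ subspaces.*

### Previous results

Fancsali and Sziklai [7] proved
$$\min\Big\{q,\ \sum_{j=1}^r\Big\lceil \frac sj\Big\rceil\Big\}+1\ \le\ h_q(r,s)\ \le\ rs+1, \tag{1}$$
the upper bound for $q$ large enough. Denaux [4] observed that $r$ and $s$ may be interchanged in the lower bound. Over an algebraically closed field the exact answer is $rs+1$ [7]. The same number is the benchmark in the language of rank extractors and subspace designs; see [9] for a recent account. Probabilistic bounds aimed at small $q$ are given in [10].

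For large $q$, I know of the following improvements of the upper bound in (1).

* Four lines in PG(3,q), six lines in PG(4,q) [2,4], and seven lines in PG(5,q) [1], together with their duals (see [4]).
* Seven planes in PG(5,q), due to Denaux, D'haeseleer and Van de Voorde [5].
* $2n-2$ lines in PG(n,q) for odd $n$, due to Lia and Van de Voorde [12]. This is one fewer than (1).

The sets in the first two items attain the lower bound.

### New results

**Theorem 1.** *Let $r,s\ge2$, $t=\gcd(r,s)$ and $m=rs-t+1$.*

* **(a)** *If $(r,s)\ne(2,2)$, there is a $q_0(r,s)$ such that $h_q(r,s)\le m$ for every prime power $q\ge q_0(r,s)$.*
* **(b)** *If $r=s\ge3$, then $h_q(r,r)\le r^2-r+1$ for every $q\ge2r^2$. The subspaces can be taken from a Desarguesian spread.*
* **(c)** *For every $q\ge\max\{rs,7\}$ we have $h_q(r,s)\le m+1$.*

The formula in (a) gives the optimal values $6,7,7$ at $(r,s)=(2,3),(2,4),(3,3)$. So for large $q$ these three separate results are cases of one theorem. The exception $(2,2)$ is necessary, by (1). Here are some further cases, for large $q$.

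| Subspaces | Previous bound | Theorem 1 |
|---|---|---|
| $k$-subspaces of PG(2k+1,q), $k\ge3$ | $k^2+2k+2$ | $k^2+k+1$ |
| planes of PG(n,q), $n\equiv2 \pmod 3$, $n\ge8$ | $3n-5$ | $3n-8$ |
| lines of PG(n,q), $n\ge7$ odd | $2n-2$ | $2n-3$ |
| lines of PG(n,q), $n\ge6$ even | $2n-1$ | $2n-2$ |

For lines in PG(6,q) and PG(7,q), the minimum is now known to within one.

For the lower bound, define $L(0,s)=0$ and
$$L(r,s)=\max_{1\le u\le r}\Big\{L(r-u,s)+u-1+\Big\lceil\frac{us}r\Big\rceil\Big\}.$$

**Theorem 2.** *For every $q$ we have $h_q(r,s)\ge\min\{q,L(r,s)\}+1$. If $s\ge4$, then*
$$L(r,s)\ \ge\ r+s\sum_{j=1}^r\frac1j-3\big(1+\sqrt s\,\ln r\big).$$

Taking $u=1$ at every step recovers (1). Other choices can do better. For example, taking $u=2$ first gives $h_q(5,8)\ge21$ for $q\ge20$, where (1) gives $20$.

For $r=s$, Dirichlet's divisor estimate shows that the sum in (1) is $r\ln r+2\gamma r+O(\sqrt r)$, where $\gamma=0.577\ldots$ is Euler's constant. For $r\ge3$ and $q\ge2r^2$, our theorems give
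$$r\ln r+(1+\gamma)r-O(\sqrt r\ln r)\ \le\ h_q(r,r)\ \le\ r^2-r+1 .$$
Thus both bounds improve by a term linear in $r$. The order of magnitude of $h_q(r,r)$ remains open. The upper bounds are existence results, and I do not compute $q_0(r,s)$ for $r\ne s$.

### Method

The use of field reduction for this problem comes from [1,4], and counting inside a spread comes from [5,12]. We choose random $\mathbb F_{q^t}$-subspaces and count transversals up to symmetry. With $m$ subspaces, the expected number of classes of transversals is at most $1+O(1/q)$, which is just too large to conclude.

For $r=s$, a polarity halves the count. For $r\ne s$, we show that if one class always occurred, then two classes would occur with probability bounded away from zero. That contradicts the bound on the expectation. This adapts the familiar way of showing that a polynomial over a finite field omits values by counting its collisions.

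## 2. Counting transversals up to symmetry

Assume $q\ge3$. Write $r=ta$, $s=tb$ and $K=\mathbb F_{q^t}$. Regard $V=K^{a+b}$ as an $N$-dimensional space over $\mathbb F_q$.

Let $\Omega$ be the set of $K$-subspaces of $V$ of $K$-dimension $a$, with the uniform probability measure $\mu$. Its members have $\mathbb F_q$-dimension $r$. For an $s$-dimensional $\mathbb F_q$-subspace $W$, put
$$A_W=\{H\in\Omega: H\cap W\ne0\}.$$
Let $\mathcal A$ be the collection of *distinct* sets of this form. A family in $\Omega$ has a transversal exactly when it is contained in a member of $\mathcal A$.

A fixed nonzero vector lies in a random $H\in\Omega$ with probability $(q^r-1)/(q^N-1)$. Summing over the one-dimensional subspaces of $W$ gives
$$\mu(A_W)\le\frac{q^s-1}{q-1}\cdot\frac{q^r-1}{q^N-1}<\frac1{q-1}. \tag{2}$$
Choosing $j$ members of $\Omega$ independently and applying the union bound, we obtain
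$$|\mathcal A|<(q-1)^j\quad\Longrightarrow\quad h_q(r,s)\le j. \tag{3}$$

Put $c=(q-1)/(q-2)$. Since $\prod_{i\ge1}(1-q^{-i})\ge1-\sum_{i\ge1}q^{-i}=1/c$, the number of $x$-subspaces of $\mathbb F_Q^{x+y}$ is at most $cQ^{xy}$ whenever $Q\ge q$.

The group $T=K^*/\mathbb F_q^*$ has order at least $q^{t-1}$. It acts on the $s$-subspaces of $V$, and $A_{\lambda W}=A_W$.

**Lemma 3.** *The number $\omega$ of $T$-orbits on $s$-subspaces satisfies*
$$|\mathcal A|\le\omega\le c\,(q^m+q^{rs/2})\le c\,(q^m+q^{m-1}).$$
*At most $tc\,q^{m-1}$ of the $s$-subspaces have a nontrivial stabiliser.*

*Proof.* The identity fixes at most $cq^{rs}$ subspaces. A subspace fixed by $\lambda\in K\setminus\mathbb F_q$ is a vector space over $\mathbb F_q(\lambda)=\mathbb F_{q^d}$, where $d\mid t$ and $d\ge2$. There are at most $c(q^d)^{rs/d^2}\le cq^{rs/2}$ such subspaces.

Burnside's lemma now gives $\omega\le c(q^m+q^{rs/2})$. Also $rs/2\le m-1$, because $t\le rs/2$. The last claim follows by summing over $d$. ∎

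**Proof of Theorem 1(c).** For $q\ge\max\{rs,7\}$, Lemma 3 gives
$$\frac{|\mathcal A|}{(q-1)^{m+1}}\le\frac{q+1}{(q-1)(q-2)}\Big(1+\frac1{q-1}\Big)^{m-1}\le\frac{8e}{30}<1.$$
Now apply (3). ∎

**Proof of Theorem 1(b).** Here $t=r$, $V=K^2$, and $\Omega$ is a Desarguesian spread. We use the known fact that a linear set on a projective line coincides with its adjoint [3], in the following form.

Let $\perp$ denote orthogonality for the nondegenerate alternating form
$$\beta(x,y)=\operatorname{Tr}_{K/\mathbb F_q}(x_1y_2-x_2y_1).$$
Every $H\in\Omega$ satisfies $H^\perp=H$. Hence $W^\perp\cap H=(W+H)^\perp$, and so $A_{W^\perp}=A_W$.

Since $(\lambda W)^\perp=\lambda^{-1}W^\perp$, the maps $W\mapsto\lambda W$ and $W\mapsto\lambda W^\perp$ define an action of a group of order $2|T|$. The set $A_W$ is constant on its orbits.

The fixed points of $W\mapsto\lambda W^\perp$ are the maximal totally isotropic subspaces of the nondegenerate alternating form $\beta(\lambda^{-1}x,y)$. Their number is
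$$\prod_{i=1}^r(q^i+1)\le cq^{r(r+1)/2}.$$
For $r\ge3$ we have $r(r+1)/2\le m-1$ and $r^2/2\le m-2$. Burnside's lemma and Lemma 3 therefore give
$$|\mathcal A|\le\frac{\omega+cq^{m-1}}2\le\frac c2\,(q^m+q^{m-1}+q^{m-2})<\frac{q^{m+1}}{2(q-2)}.$$
It follows that
$$\frac{|\mathcal A|}{(q-1)^m}<\frac12\exp\Big(\frac{m+2}{q-2}\Big).$$
If $q\ge2r^2$, the exponent is at most $r^2/(2r^2-2)\le 9/16<\ln2$. Now apply (3). ∎

## 3. Two geometric lemmas

Taking annihilators turns a family of $r$-subspaces with no transversal into a family of $s$-subspaces with no transversal. To finish Theorem 1, it therefore suffices to find a family of at most $m$ subspaces with no transversal when $r>s\ge2$. We assume this in Sections 3 and 4. In particular, $a\ge2$.

"Bounded" and $O(\cdot)$ refer to constants that depend only on $r$ and $s$, and not on the field or its characteristic.

Let $F$ be an algebraically closed field, and let $E=E_1\oplus\dots\oplus E_t$ with each $E_j=F^{a+b}$. Put $G=\operatorname{Gr}(s,E)$ and
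$$Y=\{H^1\oplus\dots\oplus H^t: H^j\in\operatorname{Gr}(a,E_j)\}\subseteq\operatorname{Gr}(r,E).$$
The variety $Y$ is smooth, projective and irreducible, of dimension $tab\ge4$. In the Plücker embedding it spans $\mathbb P(\Lambda)$, where
$$\Lambda=\textstyle\bigotimes_j\bigwedge^aE_j\subseteq\bigwedge^rE.$$

Identify $\bigwedge^NE$ with $F$. For $w=(w_1,\dots,w_s)\in E^s$, define $\Delta_w\in\Lambda^*$ by
$$\Delta_w(x)=x\wedge w_1\wedge\dots\wedge w_s,$$
and let $D_w$ be its zero scheme on $Y$. If $w$ is a basis of $W$, the points of $D_w$ are the $H\in Y$ that meet $W$ nontrivially.

**Lemma 4.** *There is a nonzero polynomial of bounded degree on $E^s\times E^s$ such that, wherever it does not vanish:*

1. *the schemes $D_w$ and $D_w\cap D_{w'}$ are integral, of codimension $1$ and $2$ in $Y$;*
2. *every $\ell\in\Lambda^*$ that vanishes on $D_w\cap D_{w'}$ lies in $\langle\Delta_w,\Delta_{w'}\rangle$.*

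*Proof.* We first prove (1) for general $w,w'$. For $l\in\{1,2\}$, let
$$I=\{(H,W_1,\dots,W_l)\in Y\times G^l: H\cap W_i\ne0\text{ for all }i\}.$$
The connected group $\prod_j\operatorname{GL}(E_j)$ acts on $I$ and is transitive on $Y$. Each fibre of $I\to Y$ is a product of $l$ irreducible Schubert divisors. So $I$ is irreducible of codimension $l$.

Let $I^\circ\subseteq I$ be the open subset defined by two conditions:

* each $H\cap W_i$ is one-dimensional, say $\langle p_i\rangle$;
* for each $j$, the $E_j$-components of $p_1,\dots,p_l$ are linearly independent.

It is nonempty because $a\ge2$. Thus $\dim(I\setminus I^\circ)<\dim I$.

Fix a general $(W_1,\dots,W_l)\in G^l$. Let $Z\subseteq Y$ be the scheme cut out by the corresponding $l$ linear forms, and let $Z^\circ$ be the fibre of $I^\circ$. By the theorem on fibre dimensions, $\dim(Z\setminus Z^\circ)<\dim Y-l$. On the other hand, $Z$ is nonempty and all its components have dimension at least $\dim Y-l$. So $Z^\circ$ is dense in $Z$.

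*Irreducibility.* Consider the tuples
$$(v_1,\dots,v_a)\in W_1\times\dots\times W_l\times E^{a-l}$$
whose $E_j$-components are linearly independent for every $j$. They form an open subset of a vector space. Taking $H^j$ to be the span of the $E_j$-components defines a morphism from this set to $Z$, and its image contains $Z^\circ$. So $Z$ is irreducible.

*Reducedness.* Let $H\in Z^\circ$, and let $f_i$ be a linear form on $E$ with kernel $H+W_i$. The tangent space of $Y$ at $H$ is
$$\textstyle\bigoplus_j\operatorname{Hom}(H^j,E_j/H^j)\subseteq\operatorname{Hom}(H,E/H).$$
Differentiate the $i$-th equation using a basis of $H$ that begins with $p_i$. The differential is a nonzero multiple of $\varphi\mapsto f_i(\varphi(p_i))$.

By the definition of $I^\circ$, the map $\varphi\mapsto(\varphi(p_1),\dots,\varphi(p_l))$ sends the tangent space onto $(E/H)^l$. So the $l$ differentials are independent, and $Z$ is smooth of codimension $l$ along $Z^\circ$. Thus $Z$ is a generically reduced complete intersection in a smooth variety. It is Cohen–Macaulay, and hence reduced.

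*Uniformity.* The equations of $Y$ and $\Delta_w$ are defined over $\mathbb Z$. The locus where the fibres of a morphism of finite presentation are geometrically integral of a given dimension is constructible [8, §9.5 and Theorem 9.7.7]. So (1) is a Boolean combination of conditions $g(w,w')=0$, with $g$ in a fixed finite list of integer polynomials.

Take the product of those $g$ that are nonzero over $F$. Wherever this product does not vanish, (1) has the same truth value as at a general point. So (1) holds there.

*Statement (1) implies (2).* Since $D_w\cap D_{w'}$ is reduced, $\ell/\Delta_{w'}$ is a regular function on the integral projective variety $D_w$. It is therefore a constant $\alpha$. In the same way, $(\ell-\alpha\Delta_{w'})/\Delta_w$ is regular on $Y$, hence constant. As $Y$ spans $\mathbb P(\Lambda)$, this proves (2). ∎

Let $C=\{\Delta_w:w\in E^s\}\subseteq\Lambda^*$. This is an irreducible cone containing $0$.

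**Lemma 5.** *There is a homogeneous polynomial $P$ of bounded degree on $\Lambda^*$ that vanishes on $C$, but does not vanish identically on $C+C$.*

*Proof.* The torus $(F^*)^t$ acts on $E$ by scaling the summands. It acts on $\Lambda$ by scalars, so it changes each $\Delta_w$ only by a scalar.

A general $W\in G$ is the row space of a matrix $[\,I_s\mid X\,]$ in which $X$ has no zero entry. A diagonal matrix preserving such a space is scalar. So the torus orbit of a general $W$ has dimension $t-1$, and
$$\dim\overline C\le rs-(t-1)+1=m+1 .$$

Next we show that $\dim\Lambda^*=\binom{a+b}a^t>m+1$. The number $\binom{a+b}{a}$ counts the partitions inside an $a\times b$ rectangle, and there is at least one of each size $0,\dots,ab$.

* If $t=1$, then $a,b\ge2$, so there are two partitions of size $2$. Thus $\dim\Lambda^*>ab+1=m+1$.
* If $t\ge2$, then $ab\ge2$ gives
$$\dim\Lambda^*\ge(1+ab)^t\ge1+tab+\tbinom t2(ab)^2\ge1+t^2ab=rs+1>m+1.$$

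So $\overline C$ is a proper subvariety of $\Lambda^*$. It is the closure of the image of a polynomial map of degree $s$, so by Bézout's inequality its degree is at most $s^{m+1}$. Hence some nonzero polynomial $P_0$ of degree at most $s^{m+1}$ vanishes on $C$.

Decomposable $s$-vectors span $\bigwedge^sE\cong(\bigwedge^rE)^*$, so $C$ spans $\Lambda^*$. There is therefore a largest $j\ge1$ such that $P_0$ vanishes on all sums of $j$ elements of $C$. Choose $x_1,\dots,x_{j+1}\in C$ with $P_0(x_1+\dots+x_{j+1})\ne0$, and put
$$P_1(x)=P_0(x+x_3+\dots+x_{j+1}).$$
Then $P_1$ vanishes on $C$ but not at $x_1+x_2$. Since $C$ is a cone, every homogeneous component of $P_1$ vanishes on $C$. Let $P$ be a component that is nonzero at $x_1+x_2$. ∎

## 4. Proof of Theorem 1(a)

Take $F=\overline{\mathbb F}_q$ and $E=V\otimes_{\mathbb F_q}F$. The isomorphism $K\otimes_{\mathbb F_q}F\cong F^t$ splits $E$ into $t$ summands $E_j$ of dimension $a+b$, and Frobenius permutes them. Thus $Y$ is defined over $\mathbb F_q$.

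An $\mathbb F_q$-subspace $H$ is a $K$-subspace exactly when $H\otimes F$ is the sum of its intersections with the $E_j$. In that case each intersection has dimension $\dim_KH$. So $Y(\mathbb F_q)=\Omega$. Throughout this section $q$ is large.

**Step 1: good pairs of subspaces.** Call a pair $(W,W')$ of $s$-subspaces of $V$ *good* if it has bases $w,w'$ at which neither the polynomial of Lemma 4 nor $P(\Delta_w+\Delta_{w'})$ vanishes.

In coordinates given by an $\mathbb F_q$-basis of $V$, these are nonzero polynomials over $F$ of bounded degree. By the Schwartz–Zippel lemma, all but a fraction $O(1/q)$ of the pairs are good. So only $O(q^{2rs-1})$ pairs are not good.

Let $(W,W')$ be good, and put $Z=D_w\cap D_{w'}$. Both $Y$ and $Z$ are geometrically irreducible varieties over $\mathbb F_q$ of bounded degree, and $Z(\mathbb F_q)=A_W\cap A_{W'}$. The Lang–Weil theorem [11] says that such a variety of dimension $d$ has $q^d+O(q^{d-1/2})$ rational points. Hence
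$$\mu(A_W\cap A_{W'})\ge\frac1{2q^2}. \tag{4}$$

We claim that also
$$\mu\big(A''\mid A_W\cap A_{W'}\big)=O(1/q)\quad\text{for all but }O(1)\text{ sets }A''\in\mathcal A. \tag{5}$$
Write $A''=A_{W''}$, and let $w''$ be a basis of $W''$.

Suppose first that $\Delta_{w''}\notin\langle\Delta_w,\Delta_{w'}\rangle$. By Lemma 4(2), $\Delta_{w''}$ cuts out a proper hyperplane section of $Z$. This section has bounded degree, so it has $O(q^{\dim Z-1})$ rational points. This gives the estimate in (5).

Otherwise $\Delta_{w''}$ is a zero of the restriction of $P$ to $\langle\Delta_w,\Delta_{w'}\rangle$. That restriction is a nonzero binary form of bounded degree. So there are $O(1)$ possibilities for $\Delta_{w''}$ up to scalars, and hence $O(1)$ possibilities for $A''$. This proves (5).

**Step 2: the first moment.** Suppose, for a contradiction, that every $m$-tuple from $\Omega$ has a transversal. Choose $H_1,\dots,H_m\in\Omega$ independently and uniformly, and put
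$$X=\#\{A\in\mathcal A: H_1,\dots,H_m\in A\}.$$
Then $X\ge1$ always. By (2) and Lemma 3,
$$1\le\mathbb EX\le|\mathcal A|\,(q-1)^{-m}\le1+O(1/q).$$
It follows that
$$|\mathcal A|=q^m+O(q^{m-1})\qquad\text{and}\qquad\Pr(X\ge2)\le\mathbb EX-1=O(1/q). \tag{6}$$

**Step 3: most pairs in $\mathcal A$ are good.** Call an ordered pair $(A,A')$ of distinct members of $\mathcal A$ *good* if it equals $(A_W,A_{W'})$ for some good pair $(W,W')$.

By Lemma 3, all but $O(q^{m-1})$ members of $\mathcal A$ are represented by at least $q^{t-1}$ subspaces $W$. If a pair of distinct such members is not good, it accounts for at least $q^{2t-2}$ pairs of subspaces that are not good. So the number of these pairs is
$$O(q^{2rs-1-(2t-2)})=O(q^{2m-1}).$$
By (6), there are at least $q^{2m}/2$ good pairs in $\mathcal A$.

**Step 4: collisions are frequent.** For a good pair $(A,A')$, let $\mathcal E_{A,A'}$ be the event that all the $H_i$ lie in $A\cap A'$. Given this event, the $H_i$ are independent and uniform on $A\cap A'$. So by (5),
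$$\mathbb E(X\mid\mathcal E_{A,A'})\le O(1)+|\mathcal A|\cdot O(q^{-m})\le M/2$$
for a constant $M=M(r,s)$. Markov's inequality and (4) give
$$\Pr(\mathcal E_{A,A'}\text{ and }X\le M)\ge\tfrac12(2q^2)^{-m}.$$

Each event $\mathcal E_{A,A'}$ implies $X\ge2$. An outcome with $X\le M$ belongs to at most $M^2$ of these events. Summing over the good pairs, we obtain
$$M^2\Pr(X\ge2)\ \ge\ \frac{q^{2m}}2\cdot\frac12\,(2q^2)^{-m}=2^{-m-2}.$$
For large $q$ this contradicts (6).

So some $m$-tuple from $\Omega$ has no transversal. Together with duality, the Criterion and part (b), this proves Theorem 1(a). ∎

## 5. Proof of Theorem 2

The lower bound in (1) can be obtained by passing to one hyperplane at a time, which loses a rounding error at each step. We choose $u$ hyperplanes at once, by interpolation. In this section $V=\mathbb F_q^N$.

**Lemma 6.** *Let $1\le u\le r$. Let $H_1,\dots,H_d$ be $r$-subspaces of $V$, with $d\le q$ and $dr<uN$. Then there is a subspace $V'$ of codimension $u$ such that $\dim(H_i\cap V')\ge r-u+1$ for all $i$.*

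*Proof.* Choose distinct $\alpha_1,\dots,\alpha_d\in\mathbb F_q$. The polynomials $f(x)$ of degree less than $u$ with coefficients in $V^*$ form a space of dimension $uN$. The conditions $f(\alpha_i)|_{H_i}=0$ amount to $dr$ linear equations, so there is a nonzero solution $f$.

Let $J=\{i:f(\alpha_i)=0\}$, and write $f(x)=g(x)\prod_{i\in J}(x-\alpha_i)$. The coefficients of $g$ span a space of dimension at most $u-|J|$. For $i\notin J$, this space contains the nonzero form $g(\alpha_i)$, which vanishes on $H_i$.

For each $i\in J$, add one nonzero form vanishing on $H_i$. Then enlarge the span to a subspace $U\subseteq V^*$ of dimension exactly $u$. Every restriction map $U\to H_i^*$ has rank at most $u-1$. So the common kernel $V'$ of $U$ has the required property. ∎

We now show, by induction on $r$, that any family of at most $\min\{q,L(r,s)\}$ subspaces of dimension $r$ has a transversal. For $r=0$ the family is empty and there is nothing to prove.

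For $r\ge1$, let $u$ attain the maximum in the definition of $L(r,s)$. Note that
$$u-1+\lceil us/r\rceil=\lfloor(uN-1)/r\rfloor.$$
So Lemma 6 applies to this many members of the family, or to all of them if there are fewer. We obtain a space $V'$ of dimension $(r-u)+s$, and every $s$-subspace of $V'$ meets those members nontrivially.

At most $\min\{q,L(r-u,s)\}$ members remain, and each contains an $(r-u)$-subspace of $V'$. By induction these subspaces have a transversal in $V'$. It is a transversal of the whole family. The Criterion now gives $h_q(r,s)\ge\min\{q,L(r,s)\}+1$.

It remains to estimate $L(r,s)$ for $s\ge4$. Start at $j=r$, and repeatedly replace $j$ by $j-u$, where $u=\lceil j/\sqrt s\rceil$. Each step multiplies $j$ by at most $1-1/\sqrt s$, so we reach $0$ in at most $1+\sqrt s\ln r$ steps.

A step contributes at least $u-1+us/j$. Since $u-1<j/\sqrt s\le j/2$, we have
$$\sum_{i=0}^{u-1}\Big(1+\frac s{j-i}\Big)-\Big(u-1+\frac{us}j\Big)=1+s\sum_{i=0}^{u-1}\frac i{j(j-i)}\le1+\frac{s\,u(u-1)}{j^2}\le1+\frac{2s(u-1)^2}{j^2}<3.$$
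Summing over the steps gives
$$L(r,s)\ge\sum_{j=1}^r\Big(1+\frac sj\Big)-3(1+\sqrt s\ln r).$$
This proves Theorem 2. ∎
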